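# Local $Tb$ theorems for square functions by maximizing a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the four local $Tb$ theorems for square functions of Grau de la Herrán and Hofmann, including those with matrix-valued $L^p$ test functions for $p<2$. The decomposition into cones, the stopping times and the John–Nirenberg iteration are replaced by one elementary lemma, proved by maximizing a concave functional on each dyadic cube.

## 1. Introduction

### 1.1 Notation

The letters $P,Q$ denote half-open dyadic cubes in $\mathbb R^n$, and $\ell(P)$ is the side length. We write $\langle f\rangle_E$ for the mean of $f$ on $E$, and $\langle f\rangle_{r,E}=\langle|f|^r\rangle_E^{1/r}$. Matrices carry the Hilbert–Schmidt norm. The Hardy–Littlewood maximal operator is $\mathcal M$.

The boxes $U_P=P\times(\ell(P)/2,\ell(P)]$ partition $\mathbb R^{n+1}_+$. For a function $F$ on $\mathbb R^{n+1}_+$ put
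$$[F]_P^2=\frac1{|P|}\iint_{U_P}|F|^2\frac{dx\,dt}t,\qquad 
\|F\|_{\mathcal C}^2=\sup_Q\frac1{|Q|}\sum_{P\subset Q}|P|\,[F]_P^2 .$$
The local conical and vertical square functions are
$$S_QF=\Big(\sum_{P\subset Q}[F]_P^2\,1_P\Big)^{1/2},\qquad 
V_QF=\Big(\int_0^{\ell(Q)}|F(\cdot,t)|^2\frac{dt}t\Big)^{1/2}.$$
We write $SF$ when the sum runs over all $P$, so that $\|SF\|_2^2=\iint|F|^2\,dx\,dt/t$. For a family of operators $T_t$, the symbol $Tf$ denotes the function $(x,t)\mapsto T_tf(x)$.

As in [GH], a *Calderón family* is a family $\Delta_sf=\psi_s*f$, with $\psi_s=s^{-n}\psi(\cdot/s)$, such that for some $\sigma>0$
$$|\psi(x)|\lesssim(1+|x|)^{-n-\sigma},\qquad |\hat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})^\sigma,\qquad \|s\nabla\Delta_s\|_{2\to2}\lesssim1,$$
and $\int_0^\infty\Delta_s^2\,ds/s=I$ strongly on $L^2$.

### 1.2 The theorems

Let $\Theta_t:L^2(\mathbb R^n;\mathbb C^m)\to L^2(\mathbb R^n)$, $t>0$, be a measurable family of bounded linear operators. They act on matrix functions column by column. We consider two conditions, each for some $\varepsilon>0$.

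**(D$_r$) Decay**, for $1\le r\le2$. Whenever $\ell(P)/2<t\le\ell(P)$,
$$\langle\Theta_tf\rangle_{2,P}\lesssim\sum_{j\ge0}2^{-j\varepsilon}\langle f\rangle_{r,2^jP}.$$

**(O) Quasi-orthogonality** on a subspace $H\subset L^2$. For some Calderón family with $\Delta_sH\subset H$,
$$\|\Theta_t\Delta_sh\|_2\lesssim(s/t)^\varepsilon\|h\|_2\qquad(h\in H,\ s\le t).$$

By density, (D$_r$) extends $\Theta_t$ to all $f$ for which its right side is finite. These include $L^p$ for $r\le p\le\infty$. In particular, the row vector $\gamma(x,t)=\Theta_tI(x)$ is defined, where $I$ is the identity matrix, and $[\gamma]_P\lesssim1$.

**Theorem 1.** Let $1<p<\infty$ and $\delta>0$. Suppose that for each $Q$ there is an $m\times m$ matrix function $b_Q$ with
$$\int_{\mathbb R^n}|b_Q|^p\lesssim|Q|,\qquad \operatorname{Re}\big(z\langle b_Q\rangle_Qz^*\big)\ge\delta|z|^2\quad\text{for all rows }z\in\mathbb C^m .$$
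Assume one of the following.

**(A)** $H=L^2$, $\int_QV_Q(\Theta b_Q)^p\lesssim|Q|$, and $\Theta_t$ has a kernel $\Psi_t$ such that, for some $\alpha>0$ and all $|h|\le t/2$,
$$|\Psi_t(x,y)|\lesssim\frac{t^\alpha}{(t+|x-y|)^{n+\alpha}},$$
$$|\Psi_t(x+h,y)-\Psi_t(x,y)|+|\Psi_t(x,y+h)-\Psi_t(x,y)|\lesssim\frac{|h|^\alpha}{(t+|x-y|)^{n+\alpha}}.$$

**(B)** $H=L^2$, $\int_QS_Q(\Theta b_Q)^p\lesssim|Q|$, (O) holds, and (D$_r$) holds for some $r<\min(p,2)$.

**(C)** $p=2$, the columns of $b_Q$ lie in $H$, $\int_QS_Q(\Theta b_Q)^2\lesssim|Q|$, and (O) and (D$_2$) hold.

Then
$$\iint_{\mathbb R^{n+1}_+}|\Theta_tf(x)|^2\frac{dx\,dt}t\lesssim\|f\|_2^2\qquad(f\in H).\tag{1}$$

For the second theorem, split vectors as $v=(v^0,v')\in\mathbb C\times\mathbb C^{m-1}$. Let $\chi_\tau$ be the indicator of $\{\tau<t<1/\tau\}$.

**Theorem 2.** Assume (O) and (D$_2$), and let $\delta,\eta,C_1>0$. Suppose that for each $Q$ there are a vector function $b_Q\in H$ and a weight $w_Q\approx1$ on $Q$, with Lipschitz constant $\lesssim1/\ell(Q)$, such that
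$$\int_{\mathbb R^n}|b_Q|^2+\int_QS_Q(\Theta b_Q)^2\lesssim|Q|,$$
$$\operatorname{Re}\langle w_Qb_Q^0\rangle_Q\ge\delta\langle w_Q\rangle_Q,\qquad |\langle w_Qb_Q'\rangle_Q|\le\eta\delta\langle w_Q\rangle_Q .$$
Suppose also that $\|\chi_\tau\gamma'\|_{\mathcal C}^2\le C_1(1+\|\chi_\tau\gamma^0\|_{\mathcal C}^2)$ for all small $\tau>0$. If $\eta^2C_1<1$, then (1) holds.

Parts (A), (B), (C) and Theorem 2 contain the local $Tb$ theorems of Sections 2, 3, 4 and 6 of [GH], respectively. To see this, apply the off-diagonal hypotheses (a) and (c) of [GH] to the children of $P$ and sum over annuli. This gives (D$_2$) and (D$_r$), respectively. Their hypothesis (b) is the inequality in (O), and their hypothesis (d) is not needed. Their dyadic conical square function is comparable to $S_Q$. Their condition $\eta\le1/(2C_1+4)$ implies $\eta^2C_1<1$.

The invariance $\Delta_sH\subset H$ is not stated in [GH], but is used tacitly in the orthogonality argument there. It holds for $L^2$ and for the spaces of gradients in their applications to the Kato problem and to layer potentials. Section 5 shows that both subspace theorems are false if it is omitted.

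### 1.3 Previous proofs, and what is new

Local $Tb$ theorems originate with Christ [Ch]. The matrix case $p=2$ for square functions comes from the solution of the Kato problem [HLM, AHLMT]; see [AAM, H2] for streamlined accounts. Hofmann [H1] proved (A) for $m=1$, and the general statements are from [GH].

All proofs of the matrix case that I know cover the space of values of $\gamma$ by narrow cones or similar sets. For each cone they run a stopping time on $b_Q$, prove a packing estimate, and iterate. Rosén [R] and, independently, Hytönen (see [R]) refined the covering, and this scheme is still in use [BR]. For $p<2$, the proof in [GH] needs more:

- Part (A) uses a Whitney decomposition of level sets and smooth cut-offs of the cones.
- Part (B) uses a second stopping time, weighted extrapolation, and interpolation with change of measure.

For scalar kernels, Martikainen, Mourgoglou and Vuorinen [MMV] have a different method, which also covers non-doubling measures and weaker testing conditions. It uses stopping times, a big-pieces $Tb$ theorem and a good-$\lambda$ theorem.

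**The new ingredient here is Lemma 3.** It replaces all the cones, stopping times, level-set decompositions and iterations, for all four theorems at once. It also gives the optimal condition $\eta^2C_1<1$ in Theorem 2. The other two lemmas use standard techniques and are proved in full.

We use no $T1$ or $Tb$ theorem and no lemma of [GH]. Beyond elementary analysis, we quote only the following textbook facts (see [G, S]).

- *Fefferman–Stein.* For $1<a,b<\infty$, $\|(\mathcal Mg_k)_k\|_{L^a(\ell^b)}\lesssim\|(g_k)_k\|_{L^a(\ell^b)}$.
- *Littlewood–Paley.* If $\phi$ is Schwartz with integral zero and $1<a<\infty$, then $\|(\int_0^\infty|\phi_t*f|^2dt/t)^{1/2}\|_a\lesssim\|f\|_a$.
- *Marcinkiewicz.* A sublinear operator with norms $N_0,N_1$ on $L^{a_0},L^{a_1}$ has norm $\lesssim N_0^{1-\theta}N_1^\theta$ on $L^a$, where $1/a=(1-\theta)/a_0+\theta/a_1$ and $0<\theta<1$.
- *Dyadic Carleson embedding.* $\sum_P|P|\,[F]_P^2\,|\langle f\rangle_P|^2\le4\|F\|_{\mathcal C}^2\|f\|_2^2$.

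## 2. The extremal lemma

In this section $1<q\le2$, and $\gamma$ is any measurable function from $\mathbb R^{n+1}_+$ to rows in $\mathbb C^m$ with $[\gamma]_P<\infty$ for all $P$. For a column or matrix function $B\in L^q(Q)$ with $m$ rows, define its *cost*
$$E_Q(B)=\Big\langle\Big(|B|^2+\sum_{P\subset Q}[\gamma\langle B\rangle_P]_P^2\,1_P\Big)^{q/2}\Big\rangle_Q\in[0,\infty].$$

**Lemma 3.** There are $m\times m$ matrices $W_Q$ with the following properties.

(a) For every $Q$, every row $z$ and every column function $b\in L^q(Q)$ of finite cost,
$$|z\langle b\rangle_Q|\le|zW_Q|+E_Q(b)\,|z|.$$

(b) The function $W=\sum_PW_P1_{U_P}$ satisfies $\|\gamma W\|_{\mathcal C}^2\le2m^{1/(q-1)}$.

*Proof.* On $m\times m$ matrix functions in $L^q(Q)$ consider
$$J_Q(B)=\operatorname{Re}\operatorname{tr}\langle B\rangle_Q-E_Q(B).$$
This functional is concave, is upper semicontinuous by Fatou's lemma, and tends to $-\infty$ as $\|B\|_q\to\infty$. Since $L^q$ is reflexive, it has a maximizer $B$. Put
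$$u_Q=J_Q(B),\qquad W_Q=\langle B\rangle_Q .$$
Since $u_Q\ge J_Q(0)=0$, we have $E_Q(B)\le\operatorname{Re}\operatorname{tr}W_Q\le\sqrt m\,E_Q(B)^{1/q}$. Hence
$$E_Q(B)\le L,\qquad0\le u_Q\le L,\qquad\text{where } L=m^{q/(2q-2)}.\tag{2}$$

*(a) Replace one column of the maximizer.* We may assume that $|z|=1$. After multiplying $b$ by a unimodular constant, we may also assume that $z\langle b\rangle_Q\ge0$. Let
$$\widetilde B=B(I-z^*z)+bz .$$
For a matrix $Y$ and a column $y$, orthogonality gives $|Y(I-z^*z)+yz|^2\le|Y|^2+|y|^2$. Apply this to the pairs $(B,b)$ and $(\gamma\langle B\rangle_P,\gamma\langle b\rangle_P)$. As $x\mapsto x^{q/2}$ is subadditive, we get $E_Q(\widetilde B)\le E_Q(B)+E_Q(b)$. Also
$$\operatorname{tr}\langle\widetilde B\rangle_Q=\operatorname{tr}W_Q-zW_Qz^*+z\langle b\rangle_Q .$$
So $J_Q(\widetilde B)\le J_Q(B)$ yields $z\langle b\rangle_Q\le\operatorname{Re}(zW_Qz^*)+E_Q(b)$, which proves (a).

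*(b) Restrict the maximizer to the children.* Write $E_Q(B)=\langle X^{q/2}\rangle_Q$, where $X$ is the expression in parentheses in the definition of the cost. Let $a=[\gamma W_Q]_Q^2$ be its term with $P=Q$. On a child $Q'$ of $Q$, the restriction of $B$ has cost $\langle(X-a)^{q/2}\rangle_{Q'}$. Use this restriction as a competitor for $u_{Q'}$. The trace terms average exactly, so if $a>0$,
$$\sum_{Q'}\frac{|Q'|}{|Q|}u_{Q'}-u_Q\ \ge\ \big\langle X^{q/2}-(X-a)^{q/2}\big\rangle_Q\ \ge\ \frac a2\big\langle X^{q/2-1}\big\rangle_Q\ \ge\ \frac a2L^{1-2/q}.$$
The second inequality is the concavity of $x^{q/2}$. The third follows from (2) and Jensen's inequality for the convex nonincreasing function $y^{1-2/q}$. If $a=0$, the first inequality alone gives the same conclusion. Thus, for every cube $P$, with children $P'$,
$$|P|\,[\gamma W_P]_P^2\le2L^{2/q-1}\Big(\sum_{P'}|P'|u_{P'}-|P|u_P\Big).$$
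Sum over the first $N$ generations of cubes $P\subset Q$. The right side telescopes, and by (2) the sum is at most $2L^{2/q}|Q|=2m^{1/(q-1)}|Q|$. Let $N\to\infty$. ∎

## 3. Two standard estimates

We return to $\gamma=\Theta I$. The next two lemmas show that the test functions have bounded cost.

Put $A_tf(x)=\langle f\rangle_P$ for $(x,t)\in U_P$. Following Coifman and Meyer [CM], set
$$R_t=\Theta_t-\gamma(\cdot,t)A_t .$$

**Lemma 4.** Assume (D$_r$) and (O).

(i) $\|S(Rf)\|_2\lesssim\|f\|_2$ for $f\in H$.

(ii) If $H=L^2$ and $r<2$, then $\|S(Rf)\|_p\lesssim\|f\|_p$ for $f\in L^p$ and $r<p<\infty$.

*Proof.* (i) Fix $0<\kappa<\min(\varepsilon,\sigma,1/2)$. We first show that
$$\|R_t\Delta_sh\|_2\lesssim\min(s/t,t/s)^\kappa\|h\|_2\qquad(h\in H).\tag{3}$$
Let $P$ run over the cubes with $\ell(P)/2<t\le\ell(P)$. Note that (D$_r$) implies both (D$_2$) and $\langle\gamma(\cdot,t)\rangle_{2,P}\lesssim1$.

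Suppose $t\le s$, and let $g=\Delta_sh$. On $P$ we have $R_tg=\Theta_t(g-\langle g\rangle_P)$. Jensen's inequality gives
$$|P|\,\big\langle g-\langle g\rangle_P\big\rangle_{2,2^jP}^2\lesssim(2^jt)^{-n}\int_{|y|\le C2^jt}\int_P|g(x+y)-g(x)|^2\,dx\,dy .$$
Moreover, $\|g(\cdot+y)-g\|_2\lesssim\min(1,|y|/s)\|h\|_2$. Summing over $P$, and using (D$_2$) and Minkowski's inequality, we get
$$\|R_tg\|_2\lesssim\sum_{j\ge0}2^{-j\varepsilon}(2^jt/s)^\kappa\|h\|_2\lesssim(t/s)^\kappa\|h\|_2 .$$

Suppose $s\le t$. Condition (O) handles $\Theta_t\Delta_sh$, and $\|\gamma(\cdot,t)A_t\Delta_sh\|_2\lesssim\|A_t\Delta_sh\|_2$. If $|y|\le t$, the symmetric difference of $P$ and $P-y$ lies in $3P$ and has measure $\lesssim|P||y|/t$. Cauchy–Schwarz therefore gives
$$\|A_t(h(\cdot-y)-h)\|_2\lesssim(|y|/t)^\kappa\|h\|_2 .$$
This bound is trivial for $|y|>t$. Integrating against $\psi_s(y)\,dy$, and using $\int\psi=0$ and $\kappa<\sigma$, gives $\|A_t\Delta_sh\|_2\lesssim(s/t)^\kappa\|h\|_2$. This proves (3).

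For $u>0$ define $T^uf(\cdot,t)=R_t\Delta_{ut}^2f$. For $f\in L^2$, the reproducing formula and Minkowski's inequality give
$$S(Rf)\le\int_0^\infty S(T^uf)\frac{du}u .\tag{4}$$
For $f\in H$, apply (3) to $h=\Delta_{ut}f\in H$. With Plancherel's theorem this gives
$$\|S(T^uf)\|_2\lesssim\min(u,u^{-1})^\kappa\Big(\int_0^\infty\|\Delta_{ut}f\|_2^2\frac{dt}t\Big)^{1/2}\lesssim\min(u,u^{-1})^\kappa\|f\|_2 .\tag{5}$$
Now (i) follows from (4).

(ii) We may take $\psi$ to be Schwartz. Indeed, let $\widetilde\Delta_s$ be a Calderón family with symbol in $C_c^\infty(\mathbb R^n\setminus\{0\})$. The operators $\Theta_t$ are uniformly bounded on $L^2$ by (D$_2$). Hence, in operator norm,
$$\|\Theta_t\widetilde\Delta_s\|\le\int_0^\infty\|\Theta_t\Delta_v\|\,\|\Delta_v\widetilde\Delta_s\|\frac{dv}v\lesssim\int_0^\infty\Big(\frac vt\Big)^\kappa\min\Big(\frac vs,\frac sv\Big)^\sigma\frac{dv}v\lesssim\Big(\frac st\Big)^\kappa .$$
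So (O), and with it (5), holds for this family, with smaller exponents.

As in [DR], we interpolate (5) with a bound that is uniform in $u$. Put
$$G_k=\Big(\int_{2^{k-1}}^{2^k}|\Delta_{ut}^2f|^2\frac{dt}t\Big)^{1/2}.$$
The operators $R_t$ also satisfy (D$_r$). Since $r\le2$, Minkowski's inequality gives, for $\ell(P)=2^k$ and $x\in P$,
$$[T^uf]_P\lesssim\sum_{j\ge0}2^{-j\varepsilon}\langle G_k\rangle_{r,2^jP}\lesssim\mathcal M(G_k^r)(x)^{1/r}.$$
Let $r<a<\infty$. The Fefferman–Stein inequality in $L^{a/r}(\ell^{2/r})$ and the Littlewood–Paley inequality give
$$\|S(T^uf)\|_a\lesssim\Big\|\Big(\sum_kG_k^2\Big)^{1/2}\Big\|_a=\Big\|\Big(\int_0^\infty|\Delta_t^2f|^2\frac{dt}t\Big)^{1/2}\Big\|_a\lesssim\|f\|_a .$$
For $p\ne2$, choose $a$ so that $p$ lies strictly between $a$ and $2$. Interpolation with (5) gives $\|S(T^uf)\|_p\lesssim\min(u,u^{-1})^{\kappa'}\|f\|_p$ for some $\kappa'>0$. Then (4) proves (ii) for $f\in L^2\cap L^p$. The general case follows from Fatou's lemma, since each $[Rf]_P$ is continuous in $f\in L^p$ by (D$_r$). ∎

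The next lemma is needed only for (A). For $q<2$, conical square functions are not in general controlled by vertical ones [AHM], so we use the regularity of the kernel in $x$. The weight in the proof is a familiar device from martingale inequalities [Ga].

**Lemma 5.** Assume the kernel bounds in (A). Let $1<q\le2$ and $f\in L^p$, $1<p<\infty$. Then
$$\int_QS_Q(\Theta f)^q\lesssim\int_QG^q,\qquad\text{where } G=V_Q(\Theta f)+\mathcal Mf .$$

*Proof.* We may assume that $f\neq0$ and $G\in L^q(Q)$, so that $0<G<\infty$ a.e. on $Q$. If $x,y\in P\subset Q$ and $s>\ell(P)/2$, then
$$|\Theta_sf(y)-\Theta_sf(x)|\lesssim(\ell(P)/s)^\alpha\mathcal Mf(x).$$
This follows from the Hölder bound if $|x-y|\le s/2$. Otherwise $s\approx\ell(P)$, and it follows from the size bound. Consequently
$$v(y,t):=\int_t^{\ell(Q)}|\Theta_sf(y)|^2\frac{ds}s\lesssim G(x)^2\qquad\text{for }x\in P,\ (y,t)\in U_P .$$
Write $F=S_Q(\Theta f)$. Since $q\le2$,
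$$\begin{aligned}\int_QF^2G^{q-2}&=\sum_{P\subset Q}\langle G^{q-2}\rangle_P\iint_{U_P}|\Theta_tf(y)|^2\frac{dy\,dt}t\\
&\lesssim\int_Q\int_0^{\ell(Q)}v^{q/2-1}(-\partial_tv)\,dt\,dy=\frac2q\int_QV_Q(\Theta f)^q ,\end{aligned}$$
where the integrand is read as zero on $\{v=0\}$. Finally, $F^q\le G^q+F^2G^{q-2}$. ∎

## 4. Proofs of the theorems

Since $\Theta f=Rf+\gamma Af$, Lemma 4(i) and the Carleson embedding reduce (1) to the bound $\|\gamma\|_{\mathcal C}\lesssim1$, once (D$_r$) and (O) are known.

### Proof of Theorem 1

In case (A), the size bound gives (D$_1$). For (O), take a real radial $\psi\in C_c^\infty(\{|x|<1/2\})$ of integral zero, normalized to give a Calderón family. For $s\le t$, the kernel of $\Theta_t\Delta_s$ is
$$\int\big(\Psi_t(x,y+h)-\Psi_t(x,y)\big)\psi_s(h)\,dh=O\big(s^\alpha(t+|x-y|)^{-n-\alpha}\big).$$
Young's inequality now gives (O). So Lemma 4 applies in all three cases.

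Let $q=\min(p,2)$. We have $\int_QS_Q(\Theta b_Q)^q\lesssim|Q|$. In cases (B) and (C) this follows from Hölder's inequality. In case (A) we also use Lemma 5 and $\|\mathcal Mb_Q\|_p\lesssim\|b_Q\|_p$. Since $\gamma Ab_Q=\Theta b_Q-Rb_Q$, Lemma 4 and Hölder's inequality give
$$E_Q(b_Q)\lesssim\big\langle|b_Q|^q+S_Q(\Theta b_Q)^q+S(Rb_Q)^q\big\rangle_Q\lesssim1.\tag{6}$$
Thus there is a constant $K$ such that $E_Q(b_Qz^*)\le K$ for all $Q$ and all unit rows $z$.

Apply Lemma 3(a) to $b=\lambda b_Qz^*$, where $\lambda=(\delta/2K)^{1/(q-1)}$. We get
$$|zW_Q|\ge\lambda\delta-\lambda^qK=\lambda\delta/2 .$$
Hence $|\gamma|\le2(\lambda\delta)^{-1}|\gamma W|$ pointwise, and Lemma 3(b) gives $\|\gamma\|_{\mathcal C}\lesssim1$. ∎

### Proof of Theorem 2

Take $q=2$. As in (6), $E_Q(b_Q)\lesssim1$. On a cube $P\subset Q$, the weight $w_Q$ oscillates by $O(\ell(P)/\ell(Q))$. Since $[\gamma]_P\lesssim1$,
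$$[\gamma\langle w_Qb_Q\rangle_P]_P\lesssim[\gamma\langle b_Q\rangle_P]_P+\frac{\ell(P)}{\ell(Q)}\langle b_Q\rangle_{2,P}.$$
Square, multiply by $|P|$, and sum over $P\subset Q$. The last terms contribute $\frac43\int_Q|b_Q|^2$, so $E_Q(w_Qb_Q)\lesssim1$. Therefore
$$c_Q=w_Qb_Q\big/\langle w_Qb_Q^0\rangle_Q$$
has cost at most a constant $K$, and mean $(1,v_Q)$ with $|v_Q|\le\eta$.

For $(x,t)\in U_Q$, apply Lemma 3(a) to $z=\gamma(x,t)$ and $b=\lambda c_Q$, with $\lambda>0$. This gives, pointwise,
$$|\gamma^0|-\eta|\gamma'|\le\lambda^{-1}|\gamma W|+K\lambda\big(|\gamma^0|+|\gamma'|\big).$$
The number $N=\|\chi_\tau\gamma^0\|_{\mathcal C}$ is finite, because only finitely many generations of cubes contribute. By Lemma 3(b) and the hypothesis on $\gamma'$,
$$N\le\lambda^{-1}\sqrt{2m}+K\lambda N+(\eta+K\lambda)\sqrt{C_1}\,(1+N).$$
Since $\eta\sqrt{C_1}<1$, a small fixed $\lambda$ gives $N\lesssim1$, uniformly in $\tau$. Then also $\|\chi_\tau\gamma'\|_{\mathcal C}\lesssim1$. Letting $\tau\to0$ gives $\|\gamma\|_{\mathcal C}\lesssim1$. ∎

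The condition $\eta^2C_1<1$ is optimal. Take $m=2$ and $H=L^2$. Let $\Theta_t^0$ be a smooth compactly supported approximate identity, and put $\Theta_t'=-\Theta_t^0/\eta$, $b_Q=(1_Q,\eta1_Q)$ and $w_Q=1$. All the other hypotheses hold with $\delta=1$ and $C_1=\eta^{-2}$, but (1) fails.

## 5. The invariance of $H$ cannot be omitted

This section is not used in the proofs. It justifies the invariance assumption in (O).

Let $n=1$. For $k\ge2$ and a small constant $c>0$, put
$$a_k=\frac c{\sqrt k\log k},\qquad\tau_k=2^{k^2},\qquad e_k(x)=e^{-ix/\tau_k}.$$
Choose $\rho\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and let $D=-i\,d/dx$. For $t\in[\tau_k,k\tau_k]$ define
$$\Theta_t^0f=a_k\rho(tD)f,\qquad\Theta_t'f=\rho(tD)(\bar e_kf).$$
Set both operators to zero for other $t$. Both kernels decay rapidly at scale $t$, and $\Theta^0$ satisfies (O) on $L^2$. For $t\in[\tau_k,k\tau_k]$, the operator $\Theta_t'$ sees only frequencies in $J_k=(-\frac3{2\tau_k},-\frac1{2\tau_k})$. These intervals are disjoint, and $\Theta_t'1=0$.

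Take a Schwartz function $\varphi$ with spectrum in $(\frac18,\frac14)$ and $\int_0^1\varphi=1$. Put
$$\varphi_Q(x)=\varphi\Big(\frac{x-\inf Q}{\ell(Q)}\Big),\qquad\beta_Q=-\sum_{k:\,\tau_k\le\ell(Q)}a_ke_k\varphi_Q .$$
Let $H'$ be the linear span of all the $\beta_Q$ and all $L^2$ functions with spectrum in $[0,\infty)$.

Each $h\in H'$ is an orthogonal sum $h_++\sum_ka_ke_kg_k$, where $h_+$ has nonnegative spectrum and $e_kg_k$ has spectrum in $J_k$. Here $g_k=\sum_{\ell(Q)\ge\tau_k}d_Q\varphi_Q$, with finitely many coefficients $d_Q$ that do not depend on $k$. The functions $\varphi_Q$ of different scales are orthogonal, so $\|g_k\|_2\le\|g_2\|_2\le\|h\|_2/a_2$.

Take any Calderón family and let $\varepsilon=\min(\sigma,1/2)$. For $t\in[\tau_k,k\tau_k]$,
$$\|\Theta_t'\Delta_sh\|_2\lesssim a_k(s/\tau_k)^\varepsilon\|g_k\|_2\lesssim a_kk^\varepsilon(s/t)^\varepsilon\|h\|_2\lesssim(s/t)^\varepsilon\|h\|_2 .$$
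So the inequality in (O) holds on $H'$. Moreover, $\Theta'\varphi_Q=0$, $\|\beta_Q\|_2^2\lesssim c^2|Q|$, and
$$\Theta_t^0\varphi_Q=-\Theta_t'\beta_Q=a_k\varphi_Q\qquad\text{if }t\in[\tau_k,k\tau_k]\text{ and }t\le\ell(Q).$$

Apart from invariance, all hypotheses therefore hold in the following two situations:

- Theorem 1(C), for $\Theta'$ on $H'$, with $b_Q=\varphi_Q$.
- Theorem 2, for $(\Theta^0,\Theta')$ on $L^2\times H'$, with $b_Q=(\varphi_Q,\beta_Q)$, $w_Q=\delta=C_1=1$ and $\eta=O(c)$.

But $\sum_ka_k^2\log k=\infty$. So (1) fails as $\ell(Q)\to\infty$, for $f=\beta_Q$ in the first situation and for $f=(\varphi_Q,0)$ in the second.

**Related ideas.** The telescoping in Lemma 3(b) is that of the Bellman function method [NT]. Restricting a maximizer to subcubes is the standard route to subadditivity in homogenization; see, for example, [AS].
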